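\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemmaA}{Lemma A}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Example}{Example}
\newtheorem{assumption}{Assumption}
\newtheorem*{conditionU}{Condition U}
\newtheorem*{assumptionA}{Assumption A}

\newcommand{\E}{\mathrm{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator*{\plim}{plim}
\renewcommand{\hat}{\widehat}

\begin{document}

\title{A short proof of weak convergence for goodness-of-fit diagnostics in
conditional discrete response models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the main limit theorem of Kheifets and
Velasco (2017), which describes the empirical process of a nonrandomized
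probability integral transform under local alternatives and with estimated
parameters. Under the true model this process is a conditional expectation of
the uniform empirical process, so Jensen's inequality makes it tight. One
elementary exponential bound on a grid then handles estimation and local
alternatives together. No functional limit theorem for martingales is needed,
and infinite supports and nonstationary dynamics are covered. We show by
examples that the original statement needs two corrections: the estimation
effect has the opposite sign, and differentiability in the parameter must hold
with some uniformity. We prove the corrected theorem under a condition that is
necessary and sufficient for the underlying expansion. The same argument
applies to the biparameter process used to test dynamics.
\end{abstract}

\section{INTRODUCTION}

Ordered choice and count data models prescribe a discrete conditional
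distribution. The probability integral transform (PIT) of a discrete response
is not uniform, so the usual specification tests do not apply to them.
Kheifets and Velasco (2017), henceforth KV, built tests on a modified transform
that needs no artificial noise. In this paper we give a simpler proof of the
weak convergence result on which those tests rest, their Theorem~1.

The data are $(Y_t,X_t)$, $t\le T$, and $\Omega_t$ is the $\sigma$-field
generated by $X_t$ and the past of both series. The response takes values in
$\{1,\ldots,K\}$, or in all positive integers, in which case $K=\infty$. Let
$\mathcal M$ be the set of cdfs that give positive mass to each of these
values. The model is a family
$F_{t,\theta}=F_{t,\theta}(\cdot\mid\Omega_t)$,
$\theta\in\Theta\subset\mathbb R^m$, and we write $F_t=F_{t,\theta_0}$. We work
throughout under
\[
H_{1T}:\quad Y_t\mid\Omega_t\sim G_t:=(1-\delta T^{-1/2})F_t+\delta T^{-1/2}H_t,
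\]
where $H_t=H_t(\cdot\mid\Omega_t)\in\mathcal M$ and $\delta\geq0$ is fixed. The
null hypothesis is the case $\delta=0$.

The \emph{nonrandomized transform} $I_{t,\theta}(u)$, $u\in[0,1]$, is the cdf of
the uniform law on $[F_{t,\theta}(Y_t-1),F_{t,\theta}(Y_t)]$; see also Handcock
and Morris (1999) and Czado, Gneiting and Held (2009). Given an estimate
$\hat\theta_T$, the test statistics are norms of
\[
\hat S_{1T}(u):=\frac1{T^{1/2}}\sum_{t=1}^T\{I_{t,\hat\theta_T}(u)-u\}.
\]

KV obtain tightness from the functional central limit theorem for martingales
of Nishiyama (2000), after checking its entropy condition by a case analysis.
A second case analysis and the Doob and Rosenthal inequalities give the
estimation effect pointwise, and the passage to uniformity is indicated
briefly. Kheifets and Velasco (2013) treat the randomized PIT on a finite
support, and Kheifets (2015) treats continuous responses. Ghoudi, Nasri and
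R\'emillard (2024) extend the randomized and nonrandomized transforms to
several series. Their basic limit theorem is under the null, and assumes second
moments and equicontinuity of the derivative of the model.

Our proof has three steps. First, we take as reference the transform computed
from the true cdf $G_t$. Its empirical process inherits tightness from the iid
uniform one by Jensen's inequality. Second, we compare $I_{t,\theta}$ with this
reference on a grid of polynomial size in $(u,\theta)$, and monotonicity fills
the gaps. Third, we linearize the conditional mean. Here the monotonicity of
cdfs supplies the equicontinuity that would otherwise have to be assumed. The
only limit theorems we quote are Donsker's theorem for iid uniform variables
and the finite-dimensional martingale central limit theorem.

The ingredients have a history. The randomized PIT appears in Ferguson (1967)
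and Brockwell (2007). KV observe that their transform is its average, and use
this to compare variances. We apply the same fact to moduli of continuity, as
is done with Jensen's inequality in symmetrization arguments. Combining a grid
with monotonicity is standard for residual empirical processes, see Koul and
Ossiander (1994) and Bai (2003). Our exponential bound is a crude form of
Freedman's (1975), and Johansen and Nielsen (2016) use bounds of this type for
such processes.

Theorem~1 of KV is false as printed, so what we prove is a corrected version.
The estimation effect must enter with a minus sign, as it does in Kheifets and
Velasco (2013). Moreover, with either sign, the printed assumptions do not
justify the Taylor expansion in $\theta$. Section~3.3 gives counterexamples,
and shows that the condition we add is the weakest under which that expansion
is valid. Nothing else in the theorem is changed.

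Section~2 rewrites the transform. Section~3 contains the main theorem, and
Section~4 extends it to the biparameter process. Section~5 concludes, and the
proofs are collected in the Appendix. Numbered results of other papers refer to
their arXiv versions where these are listed.

\section{THE TRANSFORM AND THE RANDOMIZED PIT}

We extend every function of $k=0,1,2,\ldots$ linearly between the integers.
Each $F\in\mathcal M$ then becomes an increasing homeomorphism from $[0,K]$ onto
$[0,1]$, and $F^{-1}$ denotes its inverse. If $K=\infty$, we set $F(\infty)=1$,
so derivatives in $\theta$ vanish at that point. The extension of
$k\mapsto\ind{Y_t\le k}$ is $N_t(y):=\min\{1,(y-Y_t+1)^+\}$, and
\[
I_{t,\theta}(u)=N_t\big(F_{t,\theta}^{-1}(u)\big).
\]
Write $I_t=I_{t,\theta_0}$ and $\E_t=\E[\,\cdot\mid\Omega_t]$, and define
\[
J_t(u):=N_t\big(G_t^{-1}(u)\big),\qquad
p_{t,\theta}(u):=G_t\big(F_{t,\theta}^{-1}(u)\big).
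\]
Thus $J_t$ is the transform based on the true distribution.

\begin{lemma}\label{lem:basic}
Suppose $F_t,F_{t,\theta}\in\mathcal M$. Under $H_{1T}$:

(i) $\E_tJ_t(u)=u$, $\E_tI_{t,\theta}(u)=p_{t,\theta}(u)$, and
\[
\E_t|I_{t,\theta}(u)-J_t(u)|=|p_{t,\theta}(u)-u|\le\|G_t-F_{t,\theta}\|_\infty .
\]

(ii) On an extension of the probability space there are iid uniform variables
$V_1,\ldots,V_T$, also conditionally independent given the data, with
$\Pr(V_t\le u\mid\mathrm{data})=J_t(u)$.
\end{lemma}

\section{THE SINGLE PARAMETER PROCESS}

Let $\dot F_{t,\theta}=\partial F_{t,\theta}/\partial\theta$. The functions that
KV denote by $d(H_t,F_t,u)$ and $\nabla(F_t,u)$ take the form
\[
d_t(u):=H_t\big(F_t^{-1}(u)\big)-u,\qquad
\nabla_t(u):=\dot F_{t,\theta_0}\big(F_t^{-1}(u)\big).
\]
If $u$ and $v$ lie in the same cell $(F_t(k-1),F_t(k)]$, put
\[
\gamma_t(u,v):=\frac{(F_t(k)-u\vee v)(u\wedge v-F_t(k-1))}{F_t(k)-F_t(k-1)},
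\]
and otherwise put $\gamma_t(u,v):=0$. Let
$c_t(u,v):=u\wedge v-uv-\gamma_t(u,v)$.

The four assumptions below are those of KV. They are imposed under $H_{1T}$,
the limits in them are finite and nonrandom, and sums run over $1\le t\le T$.

\begin{assumption}
$F_t\in\mathcal M$ a.s., and $T^{-1}\sum\gamma_t\to_p\gamma_\infty$ uniformly.
\end{assumption}

\begin{assumption}
$T^{-1}\sum d_t\to_pD_1$ uniformly.
\end{assumption}

\begin{assumption}[Parametric family]
(A) $\Theta$ is compact. (B) $F_{t,\theta}\in\mathcal M$ for all $\theta$ in an
open ball $\Theta_0$ centered at $\theta_0$. (C) $F_{t,\theta}(k)$ is
differentiable on $\Theta_0$, and
$b_t:=\sup_k\sup_{\theta\in\Theta_0}\|\dot F_{t,\theta}(k)\|$ satisfies
$\E b_t\le M_F<\infty$ for all $t$ and $T$. (D)
$T^{-1}\sum\nabla_t(u)\to_pL_1(u)$ for each $u$.
\end{assumption}

\begin{assumption}[Parameter estimation]
There are $\xi_0\in\mathbb R^m$ and $\ell_t=\ell_t(Y_t,\Omega_t)$ with
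$\E_t\ell_t=0$ such that
\[
\hat h_T:=T^{1/2}(\hat\theta_T-\theta_0)=\delta\xi_0+T^{-1/2}\textstyle\sum\ell_t+o_p(1),
\]
and
\begin{enumerate}
\item[(A)] $T^{-1}\sum\E_t[\ell_t\ell_t']\to_p\Psi$;
\item[(B)] $T^{-1}\sum\E_t[\|\ell_t\|^2\ind{\|\ell_t\|>\varepsilon T^{1/2}}]\to_p0$
for every $\varepsilon>0$;
\item[(C)] $T^{-1}\sum\E_t[I_t(u)\ell_t]\to_pW_1(u)$ uniformly.
\end{enumerate}
\end{assumption}

Weak convergence in the supremum norm is denoted by $\Rightarrow$. Let
$w(A,\eta)$ be the modulus of continuity of a function $A$. Random functions
$A_T$ are \emph{asymptotically equicontinuous} if $w(A_T,\eta_T)\to_p0$ for
every nonrandom $\eta_T\to0$. We shall use that a nonrandom uniform limit in
probability of continuous functions, such as $D_1$, is continuous.

\subsection{Local Alternatives}

The reference process
\[
S^\circ_{1T}(u):=T^{-1/2}\textstyle\sum\{J_t(u)-u\}
\]
is centered for every $\delta$, so local alternatives need no separate
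tightness argument.

\begin{lemma}\label{lem:ref}
(i) $S^\circ_{1T}$ is asymptotically equicontinuous.

(ii) Suppose Assumptions 1 and 4 hold. Under $H_{1T}$,
\[
(S^\circ_{1T},\hat h_T)\Rightarrow(S_{1\infty},Z+\delta\xi_0),
\]
where $(S_{1\infty},Z)$ is centered Gaussian, $S_{1\infty}$ has continuous paths
and covariance $V_{1\infty}(u,v):=u\wedge v-uv-\gamma_\infty(u,v)$, $Z$ has
covariance $\Psi$, and $\E[S_{1\infty}(u)Z]=W_1(u)$.
\end{lemma}

\subsection{Parameter Estimation Effect}

Fix $C<\infty$. For $\|h\|\le C$, a subscript $h$ stands for the parameter
$\theta_0+T^{-1/2}h$, which lies in $\Theta_0$ for large $T$. Define
\[
S_{1T}(u,h):=T^{-1/2}\textstyle\sum\{I_{t,h}(u)-u\},\qquad
\Delta_T(u,h):=T^{-1/2}\textstyle\sum\{p_{t,h}(u)-u\},
\]
so that $\hat S_{1T}(u)=S_{1T}(u,\hat h_T)$. From now on ``uniformly'' means over
$u\in[0,1]$ and $\|h\|\le C$. The next lemma reduces the problem to the study of
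the compensator $\Delta_T$.

\begin{lemma}\label{lem:grid}
Suppose Assumption 3(B)--(C) holds, and let $\Lambda(u,h)$ be continuous and
nonrandom. Under $H_{1T}$, $S_{1T}-S^\circ_{1T}\to_p\Lambda$ uniformly if and
only if $\Delta_T\to_p\Lambda$ uniformly.
\end{lemma}

The limit to be expected is given by the formal Taylor expansion
\begin{equation}
\Delta_T(u,h)\to_p\delta D_1(u)-h'L_1(u)\quad\text{uniformly, for every }C.\tag{L}
\end{equation}
KV use this step without proof, and with the opposite sign, at the end of the
proof of their Lemma~5. Conditions of the same type are assumed outright in
Kheifets and Velasco (2013, Assumption~2.3) and Kheifets (2015,
Assumption~3.2(d)). We derive (L) by reading the differentiability in
Assumption~3(C) uniformly in $k$ and on average in $t$. Let
\[
\omega_t(r):=\sup_{0<\|s\|\le r}\ \sup_k
\frac{|F_{t,\theta_0+s}(k)-F_t(k)-s'\dot F_{t,\theta_0}(k)|}{\|s\|},
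\qquad\omega_t(0):=0.
\]

\begin{conditionU}
$T^{-1}\sum\omega_t(r_T)\to_p0$ for every nonrandom $r_T\to0$.
\end{conditionU}

For stationary models with finite support, Condition~U already follows from
Assumption~3(C). Section~6.4 checks this and treats the ordered choice and
Poisson models.

\begin{lemma}\label{lem:drift}
Suppose Assumptions 2--3 and Condition U hold. Under $H_{1T}$, the convergence in
Assumption 3(D) is uniform, and
\begin{equation}\label{eq:drift}
T^{-1}\textstyle\sum\big|T^{1/2}\{p_{t,h}(u)-u\}-\delta d_t(u)+h'\nabla_t(u)\big|\to_p0
\end{equation}
uniformly. In particular, (L) holds.
\end{lemma}

These lemmas combine to give the main result.

\begin{theorem}\label{thm:main}
Suppose Assumptions 1--4 hold, together with Condition U or, more generally,
with (L). Under $H_{1T}$,
\[
\hat S_{1T}\Rightarrow\hat S_{1\infty}+\delta\{D_1-\xi_0'L_1\},
\]
where $\hat S_{1\infty}:=S_{1\infty}-Z'L_1$ is centered Gaussian with covariance
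\[
V_{1\infty}(u,v)+L_1(u)'\Psi L_1(v)-W_1(u)'L_1(v)-W_1(v)'L_1(u).
\]
\end{theorem}

\subsection{Necessity of the Corrections}

The limit printed in KV has $-L_1$ in place of our $L_1$, and it is asserted
under Assumptions 1--4 alone. In the following examples $\delta=0$, $H_t=F_t$,
and the $Y_t$ are iid. The functions $\gamma_t$ and $\nabla_t$ are nonrandom and
free of $t$, and $b_t$ and $\ell_t$ are bounded, so Assumptions 1--4 hold.

\begin{Example}[The sign]
Let $K=2$, $F_\theta(1)=\theta$ and $\theta_0=1/2$, and let $\hat\theta_T$ be the
sample frequency of the value $1$. Then $T^{-1}\sum N_t=F_{\hat\theta_T}$. Hence
$\hat S_{1T}\equiv0$ whenever $0<\hat\theta_T<1$, while
$S_{1T}(u,0)=\hat h_TL_1(u)$. Thus $S_{1\infty}=ZL_1$, and the printed limit is
$2ZL_1\ne0$.
\end{Example}

\begin{Example}[Uniformity in $k$]
Let $K=\infty$, $\theta_0=0$ and
\[
F_\theta(k)=1-4^{-k}+\tfrac12\,4^{-k}\sin(4^k\theta),\qquad k\ge1.
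\]
The tail $1-F_\theta(k)$ lies between $\frac12 4^{-k}$ and $\frac32 4^{-k}$, so
$F_\theta\in\mathcal M$. Also $b_t=1/2$ and $L_1=1/2$ on $[3/4,1)$. Take
$\hat\theta_T=T^{-1}\sum\ell_t$ with $\ell_t=2(\ind{Y_t=1}-3/4)$. Every path of
$\hat S_{1T}$ tends to $0$ as $u\uparrow1$, and the functions with this property
form a closed set. But $S_{1\infty}\pm ZL_1$ tends to $\pm Z/2\neq0$ a.s. So
neither sign gives the weak limit.
\end{Example}

\begin{Example}[Uniformity in $t$]
Let $K=2$, $\theta_0=0$ and $F_{t,\theta}(1)=1/2+\sin(t\theta)/(4t)$, so that
$L_1(1/2)=1/4$. Take $\hat\theta_T=T^{-1}\sum\ell_t$ with
$\ell_t=4(\ind{Y_t=1}-1/2)$. Since $|I_{t,\theta}(1/2)-I_t(1/2)|\le1/t$, we get
$\hat S_{1T}(1/2)=\hat h_T/4+o(1)\to_dZ/4$. The two signs would give $Z/2$ and
$0$.
\end{Example}

Some further condition is therefore unavoidable. The next result shows that
(L) is exactly the one needed for the expansion behind the theorem, which is
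Lemma~5 of KV with the sign corrected and the limit $L_1$ inserted.

\begin{proposition}\label{prop:nec}
Suppose Assumptions 2--3 hold. Under $H_{1T}$, (L) holds if and only if, for
every $C$, $S_{1T}(u,h)=S_{1T}(u,0)-h'L_1(u)+o_p(1)$ uniformly.
\end{proposition}

\section{THE BIPARAMETER PROCESS}

To detect misspecified dynamics, KV also consider, for $u=(u_1,u_2)\in[0,1]^2$,
\[
S_{2T}(u,h):=T^{-1/2}\sum_{t=2}^T\{I_{t,h}(u_1)I_{t-1,h}(u_2)-u_1u_2\},\qquad
\hat S_{2T}(u):=S_{2T}(u,\hat h_T).
\]
They normalize by $(T-1)^{-1/2}$, which does not affect the limit. The drift is
described by their fifth assumption.

\begin{assumption}
Uniformly in $u$,
\begin{align*}
T^{-1}\textstyle\sum_{t=2}^T\{I_{t-1}(u_2)d_t(u_1)+u_1d_t(u_2)\}&\to_pD_2(u),\\
T^{-1}\textstyle\sum_{t=2}^T\{I_{t-1}(u_2)\nabla_t(u_1)+u_1\nabla_{t-1}(u_2)\}&\to_pL_2(u).
\end{align*}
\end{assumption}

We also need the averaged conditional covariances to converge. This is
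Assumption~A in Section~6.2, an amended form of KV's assumption of that name.
The functions $V_{2\infty}$ and $W_2$ are defined there.

\begin{theorem}\label{thm:two}
Suppose Assumptions 1--5, Assumption A and Condition U hold. Under $H_{1T}$,
\[
S_{2T}(\cdot,0)\Rightarrow S_{2\infty}+\delta D_2,\qquad
\hat S_{2T}\Rightarrow S_{2\infty}-Z'L_2+\delta\{D_2-\xi_0'L_2\},
\]
where $(S_{2\infty},Z)$ is centered Gaussian, $S_{2\infty}$ has covariance
$V_{2\infty}$, and $\E[S_{2\infty}(u)Z]=W_2(u)$.
\end{theorem}

\section{CONCLUSIONS}

We have derived the limit theory of the nonrandomized transform from that of
iid uniform variables, one exponential bound and monotonicity. The limits of
the Kolmogorov--Smirnov and Cram\'er--von Mises statistics follow by continuous
mapping. The corrected sign changes the covariance and the local drift of the
limit. It does not enter the parametric bootstrap algorithm of KV, whose
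validity we have not re-examined here.

\section{APPENDIX}

\subsection{Two classical theorems and an inequality}

\begin{theoremA}[Donsker; van der Vaart and Wellner, 1996, Example 2.1.3 and
Corollary 2.3.12]
Let $\alpha_n$ be $n^{1/2}$ times the centered empirical cdf of $n$ iid uniform
points in $[0,1]^j$. Then $\E\,w(\alpha_n,\eta_n)\to0$ whenever $\eta_n\to0$.
\end{theoremA}

\begin{theoremB}[Pollard, 1984, Theorem VIII.1, with the Cram\'er--Wold device]
Let $\zeta_t$ be an array of martingale difference vectors. Suppose that
$T^{-1}\sum\E_t[\zeta_t\zeta_t']\to_p\Sigma$, a constant matrix, and that
$T^{-1}\sum\E_t[\|\zeta_t\|^2\ind{\|\zeta_t\|>\varepsilon T^{1/2}}]\to_p0$ for
every $\varepsilon>0$. Then $T^{-1/2}\sum\zeta_t\to_dN(0,\Sigma)$.
\end{theoremB}

Below, $\Omega_{T+1}$ is the $\sigma$-field of all the data.

\begin{lemmaA}
Let $a$ range over a nonrandom set of at most $T^q$ indices, with $q$ fixed.
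Let $e_t^a$ be $\Omega_{t+1}$-measurable, with $|e_t^a|\le1$ and
$\max_a\sum\E_t|e_t^a|=O_p(T^{1/2})$. Then
\[
\max_a\big|\textstyle\sum(e_t^a-\E_te_t^a)\big|=O_p(T^{1/4}\log T).
\]
\end{lemmaA}

\subsection{Additional technical assumption}

\begin{assumptionA}
For all $a,b,x,y\in[0,1]$ the following nonrandom limits exist:
\begin{align*}
\Gamma(a,b;x,y)&:=\plim T^{-1}\textstyle\sum_{t=2}^TI_{t-1}(x)I_{t-1}(y)c_t(a,b),\\
W(a;x)&:=\plim T^{-1}\textstyle\sum_{t=2}^TI_{t-1}(x)\E_t[I_t(a)\ell_t].
\end{align*}
\end{assumptionA}

The second limit is KV's Assumption~A(4), and the first takes the place of their
A(1)--(2). They replace $I_{t-1}(x\wedge y)-I_{t-1}(x)I_{t-1}(y)$ by its
conditional mean $\gamma_{t-1}(x,y)$. We avoid this step because the factor
$c_t$ can depend on $Y_{t-1}$. Set $W_2(u):=W(u_1;u_2)+u_1W_1(u_2)$ and
\begin{align*}
V_{2\infty}(u,v):={}&\Gamma(u_1,v_1;u_2,v_2)+v_1\Gamma(u_1,v_2;u_2,1)\\
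&+u_1\Gamma(u_2,v_1;1,v_2)+u_1v_1\Gamma(u_2,v_2;1,1).
\end{align*}

\subsection{Proofs}

\begin{proof}[\textbf{Proof of Lemma A}]
For $|\lambda|\le1$ and $|e|\le1$ we have
$\exp(\lambda e)\le1+\lambda e+\lambda^2|e|$. Hence
$\E_t\exp(\lambda e_t^a)\le\exp(\lambda\E_te_t^a+\lambda^2\E_t|e_t^a|)$, and by
successive conditioning
\[
\E\exp\textstyle\sum\big\{\lambda(e_t^a-\E_te_t^a)-\lambda^2\E_t|e_t^a|\big\}\le1 .
\]
Take $\lambda=\pm T^{-1/4}$. By Markov's inequality, with probability at least
$1-2/T$ none of these exponentials exceeds $T^{q+1}$. In that case, for all $a$,
\[
\big|\textstyle\sum(e_t^a-\E_te_t^a)\big|\le T^{-1/4}\sum\E_t|e_t^a|+(q+1)T^{1/4}\log T.
\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:basic}}]
\textbf{(i)} The identity $\E_tN_t(y)=G_t(y)$ holds at the integers, and by
linearity at every $\Omega_t$-measurable $y$. This gives the two means. As $N_t$
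is nondecreasing, $I_{t,\theta}(u)-J_t(u)$ has the weak sign of the
$\Omega_t$-measurable variable $F_{t,\theta}^{-1}(u)-G_t^{-1}(u)$. So the absolute
value commutes with $\E_t$. Finally,
$p_{t,\theta}(u)-u=(G_t-F_{t,\theta})(F_{t,\theta}^{-1}(u))$.

\textbf{(ii)} Let $Z_t^U$ be iid uniform and independent of the data, and put
$V_t:=G_t(Y_t-1+Z_t^U)$. Given the data, the $V_t$ are independent with cdfs
$N_t\circ G_t^{-1}=J_t$. Hence
$\Pr(V_t\le u\mid\Omega_t,Z^U_1,\ldots,Z^U_{t-1})=\E_tJ_t(u)=u$. The conditioning
variables determine $V_1,\ldots,V_{t-1}$, so the $V_t$ are iid uniform.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:ref}}]
\textbf{(i)} Let $\alpha_T$ be the empirical process of $V_1,\ldots,V_T$. Then
$S^\circ_{1T}=\E[\alpha_T\mid\mathrm{data}]$, so Jensen's inequality and
Theorem~A give
\[
\E\,w(S^\circ_{1T},\eta_T)\le\E\,w(\alpha_T,\eta_T)\to0 .
\]

\textbf{(ii)} By (i), only the finite-dimensional distributions remain. For
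$u\le v$, the product $I_t(u)\{1-I_t(v)\}$ vanishes unless $u$ and $v$ both lie in
the cell of $Y_t$. Its mean under $F_t$ is thus $\gamma_t(u,v)$, and the mean of
$I_t(u)I_t(v)$ under $F_t$ is $c_t(u,v)+uv$. Passing from $F_t$ to $G_t$ changes
this mean by at most $\delta T^{-1/2}$. By Lemma~\ref{lem:basic},
$\E_t|I_t(u)-J_t(u)|\le\delta T^{-1/2}$. Therefore
\begin{equation}\label{eq:cov}
\big|\E_t[\{J_t(u)-u\}\{J_t(v)-v\}]-c_t(u,v)\big|\le3\delta T^{-1/2},
\end{equation}
and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cross}
T^{-1}\textstyle\sum\E_t\big[|J_t(u)-I_t(u)|\,\|\ell_t\|\big]
\le\big(\delta T^{-1/2}\cdot T^{-1}\sum\E_t\|\ell_t\|^2\big)^{1/2}\to_p0 .
\end{equation}
Assumptions 1, 4(A) and 4(C) now give the limits of the averaged conditional
covariances of $(J_t(u_1)-u_1,\ldots,J_t(u_n)-u_n,\ell_t')'$. The Lindeberg
condition follows from 4(B), since $J_t$ is bounded. Apply Theorem~B.
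\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:grid}}]
By the mean value theorem,
\begin{equation}\label{eq:lip}
\|F_{t,h}-F_{t,\bar h}\|_\infty\le T^{-1/2}b_t\|h-\bar h\|,\qquad
\|G_t-F_{t,h}\|_\infty\le T^{-1/2}(\delta+Cb_t).
\end{equation}
Consider the grid of the $O(T^{2m+1})$ points $(u,h)$ with $Tu\in\mathbb Z$ and
$T^2h\in\mathbb Z^m$. Since $\sum b_t=O_p(T)$, Lemma~\ref{lem:basic}(i) and
\eqref{eq:lip} show that Lemma~A applies to $e_t=I_{t,h}(u)-J_t(u)$. Hence
\begin{equation}\label{eq:ongrid}
\max_{\mathrm{grid}}|S_{1T}-S^\circ_{1T}-\Delta_T|=O_p(T^{-1/4}\log T).
\end{equation}

For arbitrary $(u,h)$, round the coordinates of $h$ toward zero to obtain a
grid value $\bar h$. Choose grid values $u^-,u^+$ within $2/T$ of $u$ such that
$[u^-,u^+]$ contains $[u-1/T,u+1/T]\cap[0,1]$. With probability tending to one,
$\max_tb_t\le m^{-1/2}T^{3/2}$. On this event \eqref{eq:lip} gives
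$\|F_{t,h}-F_{t,\bar h}\|_\infty\le1/T$, and so, for all $t$, $u$ and $h$,
\begin{equation}\label{eq:order}
F_{t,\bar h}^{-1}(u^-)\le F_{t,h}^{-1}(u)\le F_{t,\bar h}^{-1}(u^+).
\end{equation}
Apply the nondecreasing function $N_t$, or $G_t$, and sum over $t$. For
$A=S_{1T}$ and for $A=\Delta_T$ we obtain
\begin{equation}\label{eq:sandwich}
A(u^-,\bar h)-2T^{-1/2}\le A(u,h)\le A(u^+,\bar h)+2T^{-1/2}.
\end{equation}
Consequently, if $A$ is within $o_p(1)$ of an asymptotically equicontinuous
function on the grid, then it is so uniformly. By \eqref{eq:ongrid},
$S_{1T}=S^\circ_{1T}+\Lambda+o_p(1)$ on the grid if and only if
$\Delta_T=\Lambda+o_p(1)$ on the grid. Both $S^\circ_{1T}+\Lambda$ and $\Lambda$
are asymptotically equicontinuous, by Lemma~\ref{lem:ref}(i), and the claim
follows.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:drift}}]
Let $r>0$ be small and $\|s\|=r$. The function
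$u\mapsto F_{t,\theta_0+s}(F_t^{-1}(u))$ is continuous and increasing, and it is
within $r\omega_t(r)$ of $u+s'\nabla_t(u)$. So for $u<v$ we have
$s'\{\nabla_t(u)-\nabla_t(v)\}\le v-u+2r\omega_t(r)$. Maximizing over $s$ gives
\begin{equation}\label{eq:nabla}
\|\nabla_t(u)-\nabla_t(v)\|\le|u-v|/r+2\omega_t(r).
\end{equation}
With $r=\eta_T^{1/2}$ and Condition~U, this shows that $T^{-1}\sum\nabla_t$ is
asymptotically equicontinuous. Its pointwise convergence to $L_1$ is therefore
uniform.

Now put $y=F_{t,h}^{-1}(u)$ and $v_t=F_t(y)$. Then
\begin{align*}
T^{1/2}\{p_{t,h}(u)-u\}&=T^{1/2}(G_t-F_t)(y)-T^{1/2}(F_{t,h}-F_t)(y)\\
&=\delta d_t(v_t)-h'\nabla_t(v_t)+R_t,\qquad|R_t|\le C\omega_t(CT^{-1/2}).
\end{align*}
It remains to replace $v_t$ by $u$. Let $\eta=T^{-1/4}$. By \eqref{eq:lip},
$|v_t-u|/\eta\le C\eta b_t$, so \eqref{eq:nabla} gives
\[
\|\nabla_t(v_t)-\nabla_t(u)\|\le C\eta b_t+2\omega_t(\eta).
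\]
The function $\kappa_t(u):=u+d_t(u)=H_t(F_t^{-1}(u))$ increases from $0$ to $1$;
we hold it constant outside $[0,1]$. Distinguishing $|v_t-u|\le\eta$ from
$|v_t-u|>\eta$, we get
\[
|d_t(v_t)-d_t(u)|\le\kappa_t(u+\eta)-\kappa_t(u-\eta)+2C\eta b_t .
\]
The averages over $t$ of the last two bounds, and of $|R_t|$, tend to zero
uniformly. Indeed, $T^{-1}\sum b_t=O_p(1)$, Condition~U holds, and
$T^{-1}\sum\kappa_t$ converges uniformly to a continuous function by
Assumption~2. This proves \eqref{eq:drift}, and (L) follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
In either case (L) holds, by Lemma~\ref{lem:drift}. Its limit is affine in $h$
and is a uniform limit of functions continuous in $u$, so it is continuous.
Since $\hat h_T=O_p(1)$, Lemma~\ref{lem:grid} gives
\[
\hat S_{1T}=S^\circ_{1T}+\delta D_1-\hat h_T'L_1+o_p(1)
\]
in the supremum norm. Lemma~\ref{lem:ref}(ii) and the continuous mapping theorem
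complete the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:nec}}]
We have $\Delta_T(\cdot,0)=\delta T^{-1}\sum d_t\to_p\delta D_1$. So
Lemma~\ref{lem:grid} with $C=0$ gives
$S_{1T}(\cdot,0)=S^\circ_{1T}+\delta D_1+o_p(1)$. The stated expansion is thus
equivalent to $S_{1T}-S^\circ_{1T}\to_p\Lambda:=\delta D_1-h'L_1$ uniformly. Either
this convergence or (L) forces $\Lambda$ to be continuous, and then
Lemma~\ref{lem:grid} yields the other.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:two}}]
Sums now run over $2\le t\le T$. Let
\[
S^\circ_{2T}(u):=T^{-1/2}\textstyle\sum\{J_t(u_1)J_{t-1}(u_2)-u_1u_2\}.
\]
By Lemma~\ref{lem:basic}(ii), this is the conditional mean, given the data, of
$T^{-1/2}\sum\{\ind{V_t\le u_1,V_{t-1}\le u_2}-u_1u_2\}$. The even terms of this
sum involve iid uniform points in the square, and so do the odd terms. Jensen's
inequality and Theorem~A show that $S^\circ_{2T}$ is asymptotically
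equicontinuous.

Up to an error of at most $T^{-1/2}$, $S^\circ_{2T}(u)$ equals
$T^{-1/2}\sum\zeta_t(u)$, where
\[
\zeta_t(u):=J_{t-1}(u_2)\{J_t(u_1)-u_1\}+u_1\{J_t(u_2)-u_2\}
\]
is a bounded martingale difference. In its averaged conditional covariances we
use \eqref{eq:cov} and \eqref{eq:cross}. We may also replace $J_{t-1}$ by
$I_{t-1}$, because $T^{-1}\sum|J_{t-1}(x)-I_{t-1}(x)|\to_p0$; for the covariance
with $\ell_t$, use the Cauchy--Schwarz inequality again. Assumption~A and
Theorem~B then give
$(S^\circ_{2T},\hat h_T)\Rightarrow(S_{2\infty},Z+\delta\xi_0)$.

It remains to prove that, uniformly,
\begin{equation}\label{eq:exp2}
S_{2T}(u,h)=S^\circ_{2T}(u)+\delta D_2(u)-h'L_2(u)+o_p(1).
\end{equation}
The function $D_2$ is continuous. So is $L_2$, since by the proof of
Lemma~\ref{lem:drift} each coordinate of $\nabla_t$ is within
$\omega_t(T^{-1/4})$ of a continuous function. Applying \eqref{eq:order} in both
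coordinates gives \eqref{eq:sandwich} for $S_{2T}$, with $4$ in place of $2$. It is
therefore enough to prove \eqref{eq:exp2} on the grid where $Tu_1$, $Tu_2$ and the
coordinates of $T^2h$ are integers.

Lemma~A, applied to $|I_{t,h}(x)-J_t(x)|$, shows that
\begin{equation}\label{eq:abs}
\max_{\mathrm{grid}}\textstyle\sum_{t=1}^T|I_{t,h}(x)-J_t(x)|=O_p(T^{1/2}).
\end{equation}
Hence Lemma~A also applies to
$e_t=I_{t,h}(u_1)I_{t-1,h}(u_2)-J_t(u_1)J_{t-1}(u_2)$, and on the grid
$S_{2T}-S^\circ_{2T}=T^{-1/2}\sum\E_te_t+o_p(1)$. Here
\[
\E_te_t=I_{t-1,h}(u_2)\{p_{t,h}(u_1)-u_1\}+u_1\{I_{t-1,h}(u_2)-J_{t-1}(u_2)\}.
\]
By Lemmas \ref{lem:grid} and \ref{lem:drift}, the second term contributes
$u_1\{\delta D_1(u_2)-h'L_1(u_2)\}+o_p(1)$. By \eqref{eq:drift}, the first
contributes
\[
T^{-1}\textstyle\sum I_{t-1,h}(u_2)\{\delta d_t(u_1)-h'\nabla_t(u_1)\}+o_p(1).
\]
Since $\nabla_t(0)=0$, \eqref{eq:nabla} gives
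$\|\nabla_t(u_1)\|\le T^{1/4}+2\omega_t(T^{-1/4})$. By \eqref{eq:abs} at $h$ and at
$0$, replacing $I_{t-1,h}$ by $I_{t-1}$ therefore costs at most
\[
(\delta+CT^{1/4})\,O_p(T^{-1/2})+2CT^{-1}\textstyle\sum\omega_t(T^{-1/4})=o_p(1).
\]
By Assumption~5, the two contributions add up to $\delta D_2-h'L_2+o_p(1)$. This
proves \eqref{eq:exp2}. Now take $h=0$ and $h=\hat h_T$.
\end{proof}

\subsection{Checking Condition U}

In each case we show that $\sup_{t,T}\E\,\omega_t(r)\to0$ as $r\to0$.

\emph{Stationary models with finite support.} Suppose $K<\infty$ and the law of
the random function $(\theta,k)\mapsto F_{t,\theta}(k)$ depends on neither $t$
nor $T$. By Assumption~3(C), $\omega_t(r)\le2b_t$ and $\omega_t(r)\to0$ a.s., so
dominated convergence applies.

\emph{Dynamic ordered choice.} Let
$F_{t,\theta}(k)=F_\varepsilon(\tau_k-X_t'\beta-\rho Y_{t-1})$ for $k<K<\infty$.
Suppose the density $f_\varepsilon$ is bounded and uniformly continuous, as it is
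for probit and logit. The index is linear in $\theta$, with a gradient of norm at
most $x_t:=1+K+\|X_t\|$. So $\omega_t(r)\le x_t\,w(f_\varepsilon,rx_t)$, and uniform
integrability of the $X_t$ suffices, under any local alternative.

\emph{Poisson models.} Let $Y_t-1$ be conditionally Poisson with a twice
differentiable mean $\lambda_t(\theta)$. The first two derivatives of the Poisson
cdf in its mean are bounded by one. Hence
$\omega_t(r)\le r\sup_{\Theta_0}(\|\dot\lambda_t\|^2+\|\ddot\lambda_t\|)$, and it
suffices that this supremum have bounded expectation.

\end{document}
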